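\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Exact inertial resonances and fast-rotation regularity for the three-dimensional Navier--Stokes equations with almost periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the three-dimensional Navier--Stokes equations with Coriolis force and dissipation $(-\Delta)^\alpha$ for large data that do not decay at infinity. A rigidity property of the resonance equation and polynomial partitioning show that two sets of $M$ and $N$ frequencies in $\R^3$ determine $O((MN)^{3/4}+M+N)$ strict three-wave resonances. No lattice structure is assumed. The resonant trilinear form is therefore bounded on $\ell^2$ with an absolute constant. For $\frac12<\alpha\le1$ and every almost periodic datum with summable Fourier coefficients, we deduce that the resonant limit system is globally regular and that the lifespan of the full solution tends to infinity with the rotation rate. This settles a problem left open by Kishimoto and Yoneda, and it is new for the ordinary Laplacian. On every flat torus, fast rotation gives global regularity for $\frac12\le\alpha\le1$. The ranges known before were $\alpha=1$ on rectangular tori and $\alpha>\frac34$ on rational ones.

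\medskip
\noindent\textbf{AMS (2020) subject classification:} 35Q30, 35Q86, 35B15, 35B34, 52C10, 76U05.
\end{abstract}

\section{Introduction}

Fast rotation is one of the few mechanisms known to give regularity for large three-dimensional viscous flows. In the whole space, inertial waves of finite energy disperse, and Strichartz estimates yield global solutions \cite{CDGG}. Without spatial decay the waves persist. The limit dynamics is then governed by their exact resonances \cite{Schochet,EmbidMajda,Grenier}. Babin, Mahalov, and Nicolaenko first treated tori with generic aspect ratios, on which three waves cannot resonate \cite{BMN97}. They later proved global regularity under fast rotation on every rectangular torus, by counting the resonant partners of a given lattice point \cite{BMN99}. Kishimoto and Yoneda sharpened this count with the divisor bound. This allowed dissipation $(-\Delta)^\alpha$ with $\alpha>\frac34$ when the squared aspect ratios are rational \cite{KY}. Lattice counting also underlies the near-resonant approximation of Cheng and Sakellaris \cite{ChengSakellaris}. In resonant cylinders, Golse, Mahalov, and Nicolaenko found large bursts of enstrophy for the inviscid limit system \cite{GMN}.

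Almost periodic fields describe spatially homogeneous flows without imposing a box. Giga, Inui, Mahalov, and Matsui proved local existence, uniformly in the rotation rate, in a class containing all absolutely convergent Fourier series with zero mean \cite{GIMM}. Uniform global existence for small data was established in \cite{GIMS}. For large data, Yoneda obtained existence on arbitrarily long intervals under a condition on the frequency set that excludes three-wave resonances \cite{Yoneda}. The periodic arguments do not remove this condition, because a bounded region may now contain infinitely many resonant partners of a single frequency. Control of the resonant part for almost periodic data is stated as an open problem in \cite[Remark~1.6]{KY}.

A related analysis appears in the work of Luo and Du on the two-dimensional primitive equations \cite{LuoDu}, whose dispersion relation is also homogeneous of degree zero. They clear denominators in the phase, classify the solutions of the resulting polynomial equation, and evaluate the polarized coefficient on each family. This separates active resonances from transparent ones. Their resonant operator loses one derivative, and it is identified as a time average by approximation with finite Fourier sums. For inertial waves the corresponding polynomial has degree twelve, and we do not list its zeros. We locate instead the products of curves on which it vanishes, and count all other resonances by incidence geometry. The counting method is that of Guth and Katz \cite{GuthKatz}, developed for semialgebraic graphs in \cite{FPSSZ,TidorYu}. Incidence bounds were applied to four-wave interactions of the periodic Schr\"odinger equation by Herr and Kwak \cite{HerrKwak}.

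We thus ask whether fast rotation regularizes large flows with an arbitrary set of frequencies, and how much dissipation is needed. The system is
\begin{equation}\label{eq:NSC}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\Omega\,e_3\times u+\nu\Lambda^{2\alpha}u+\nabla p=0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
for $x\in\R^3$, where $\Lambda:=(-\Delta)^{1/2}$, $\Omega\in\R$, and $\frac12\le\alpha\le1$. Except in Section~\ref{sec:inviscid}, we take $\nu>0$. Both $u$ and $\nabla p$ are almost periodic with zero mean.

The first result bounds the number of strict three-wave resonances between any two finite sets of frequencies (Theorem~\ref{thm:count}). It implies that the resonant interaction of two waves of bounded mean energy loses exactly one derivative. For $\alpha>\frac12$, the resonant system is then globally regular for all data with summable Fourier coefficients (Theorem~\ref{thm:limit}). Solutions of \eqref{eq:NSC} with such data exist on any prescribed interval once $|\Omega|$ is large (Theorem~\ref{thm:ap}). In the periodic case they are global, for every lattice and down to the endpoint $\alpha=\frac12$ (Theorem~\ref{thm:per}). We know of no earlier large-data result for $\alpha\le\frac34$ that allows three-wave resonances.

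Two points are central to the proof. The first is geometric. If two curves of frequencies were resonant pair by pair, then $N$ frequencies could produce of order $N^2$ resonances. Such curves exist when one vertical frequency vanishes, but there the interaction is either transparent or conservative. We show that they exist nowhere else.

The second point is the exact exponent. Local solutions are controlled by the $\ell^1$ norm of the Fourier coefficients, while the energy controls their $\ell^2$ norm. Outside the periodic setting no number of derivatives bounds the former by the latter. For $N$ modes of equal amplitude $a$, a count of $N^{3/2}$ resonant pairs gives
\[
N^{3/2}a^2=(Na)\,(N^{1/2}a),
\]
which is the product of the two norms. The $\ell^1$ estimate is then linear. With any larger exponent it would be superlinear.

Section~\ref{sec:prelim} introduces the wave variables and states the theorems. Section~\ref{sec:aux} contains the rigidity of the resonance equation, the cell decomposition, the weighted energy bounds, and the theory of the planar flow. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:inviscid} gives a lifespan bound for the rotating Euler equations.

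\section{Preliminaries and main results}\label{sec:prelim}

We first fix the function spaces and derive the resonant system. The theorems follow in Subsection~\ref{sub:main}.

\subsection{Preliminaries}

For a series $u=\sum_{k\in\R^3}\widehat u(k)e^{ik\cdot x}$ with countably many nonzero terms, set
\[
\|u\|_{\dot A^s}:=\sum_k|k|^s|\widehat u(k)|
\quad\text{and}\quad
\|u\|_{\dot H^s}^2:=\sum_k|k|^{2s}|\widehat u(k)|^2 .
\]
For $s=0$ we write $\|u\|_A$ and $\|u\|_2$. Thus $\|u\|_2^2$ is the spatial mean of $|u|^2$, and $\|u\|_2\le\|u\|_{L^\infty}\le\|u\|_A$. The corresponding inner product is $\langle\cdot,\cdot\rangle$.

Let $X$ be the Banach space of real divergence-free fields with $\widehat u(0)=0$ and $\|u\|_A<\infty$. For $r\ge0$, let $X^r\subset X$ have the norm $\|u\|_A+\|u\|_{\dot A^r}$. If $\Gamma\subset\R^3$ is a lattice, $H^s_\Gamma$ denotes the real divergence-free fields with frequencies in $\Gamma\setminus\{0\}$ and finite $\dot H^s$ norm. We write $k=(k_h,k_3)$ and
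\[
K:=\{k\in\R^3:k_3\ne0\},\qquad
\bar u:=\sum_{k_3=0}\widehat u(k)e^{ik\cdot x}.
\]

Let $\mathbb P$ be the Leray projection, and define
\[
\mathcal Lu:=-\mathbb P(e_3\times u)
\quad\text{and}\quad
\cN(u,v):=-\tfrac12\mathbb P(u\cdot\nabla v+v\cdot\nabla u).
\]
For $k\ne0$ and $\sigma=\pm1$, let $\Pi_\sigma(k)$ be the orthogonal projection of $\mathbb C^3$ onto $\{a:ik\times a=\sigma|k|a\}$. Put $\widehat u_\sigma(k):=\Pi_\sigma(k)\widehat u(k)$. On this branch $\mathcal L$ acts as multiplication by $i\omega_\sigma(k)$, where
\[
\omega_\sigma(k):=\sigma\frac{k_3}{|k|}.
\]
Hence $e^{\tau\mathcal L}$ preserves $|\widehat u(k)|$ for every $k$. The profile $v:=e^{-\Omega t\mathcal L}u$ of a solution of \eqref{eq:NSC} satisfies
\begin{equation}\label{eq:profile}
\partial_tv+\nu\Lambda^{2\alpha}v=\cN_{\Omega t}(v,v),
\qquad
\cN_\tau(u,v):=e^{-\tau\mathcal L}\cN(e^{\tau\mathcal L}u,e^{\tau\mathcal L}v).
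\end{equation}

Let $a=\widehat u_{\sigma_1}(k)$, $b=\widehat v_{\sigma_2}(m)$, and $n=k+m\ne0$. Dot products are complex bilinear. Expanding $a\times(im\times b)+b\times(ik\times a)$ gives the classical identity (cf.\ \cite{Waleffe})
\begin{equation}\label{eq:lamb}
-i\,\mathbb P(n)\bigl[(a\cdot n)b+(b\cdot n)a\bigr]
=(\sigma_2|m|-\sigma_1|k|)\,\mathbb P(n)(a\times b).
\end{equation}
For $\sigma\in\{\pm1\}^3$, define the phase
\[
\Phi_\sigma(k,m):=\omega_{\sigma_1}(k)+\omega_{\sigma_2}(m)-\omega_{\sigma_3}(k+m).
\]
The output at $n=0$ vanishes, and for $n\ne0$,
\begin{equation}\label{eq:Ntau}
\widehat{\cN_\tau(u,v)}(n)
=\sum_\sigma\sum_{k+m=n}e^{i\tau\Phi_\sigma(k,m)}\,
\frac{\sigma_2|m|-\sigma_1|k|}{2}\,
\Pi_{\sigma_3}(n)\bigl[\widehat u_{\sigma_1}(k)\times\widehat v_{\sigma_2}(m)\bigr].
\end{equation}
By \eqref{eq:lamb}, each summand has modulus at most
\begin{equation}\label{eq:size}
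|n|\,|\widehat u(k)|\,|\widehat v(m)|.
\end{equation}
The resonant operator $\cQ$ consists of the terms of \eqref{eq:Ntau} with $\Phi_\sigma=0$. The resonant system is
\begin{equation}\label{eq:limit}
\partial_tU+\nu\Lambda^{2\alpha}U=\cQ(U,U),\qquad U|_{t=0}=u_0.
\end{equation}

A resonance is called strict if none of the three vertical frequencies vanishes. We set
\[
\cR:=\{(k,m)\in K\times K:\ k+m\in K,\ \Phi_\sigma(k,m)=0\text{ for some }\sigma\}.
\]
When $k+m+n=0$, the condition $(k,m)\in\cR$ is invariant under permutations of $k,m,n$.

If $k_3=-m_3\ne0$, resonance means $\sigma_1|k|=\sigma_2|m|$, and the coefficient in \eqref{eq:Ntau} is zero. This channel is therefore transparent. With $W:=U-\bar U$, we recover the splitting of \cite{BMN97,BMN99}:
\begin{align}
\partial_t\bar U+\nu\Lambda^{2\alpha}\bar U&=\cN(\bar U,\bar U),\label{eq:planar}\\
\partial_tW+\nu\Lambda^{2\alpha}W&=2\cQ(\bar U,W)+\cQ(W,W).\label{eq:wave}
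\end{align}
Only strict resonances contribute to $\cQ(W,W)$.

The local theory is that of \cite{GIMM}. Write $S(t):=e^{-\nu t\Lambda^{2\alpha}}$.

\begin{proposition}\label{prop:local}
Let $\frac12<\alpha\le1$ and $u_0\in X$. Each of \eqref{eq:profile} and \eqref{eq:limit} has a unique maximal mild solution in $C([0,T_*);X)$ with datum $u_0$. It lies in $C^1((0,T_*);X^r)$ for all $r$. If $T_*<\infty$, its $A$ norm is unbounded.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be $\cN_\tau$ or $\cQ$. For $r,\delta\ge0$ and $0<t\le T$, the bound \eqref{eq:size} gives
\begin{equation}\label{eq:heat}
\|S(t)\mathcal B(u,v)\|_{X^{r+\delta}}\le Ct^{-\frac{1+\delta}{2\alpha}}\|u\|_{X^r}\|v\|_{X^r},
\end{equation}
with $C$ independent of $\tau$. The singularity is integrable for $\delta<2\alpha-1$. The case $r=\delta=0$ yields existence, uniqueness, and the continuation criterion by contraction. Repeated use of Duhamel's formula with a fixed $\delta>0$ yields the regularity.
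\end{proof}

\subsection{Main results}\label{sub:main}

For finite sets $P,Q\subset K$, let $I(P,Q):=|\cR\cap(P\times Q)|$. All $\ell^p$ norms refer to counting measure on $\R^3$. The first theorem contains the estimates on which the others rest.

\begin{theorem}[Strict resonances in arbitrary frequency sets]\label{thm:count}
The following statements hold with an absolute constant $C$.
\begin{enumerate}[(i)]
\item For all finite $P,Q\subset K$,
\begin{equation}\label{eq:count}
I(P,Q)\le C\bigl(|P|^{3/4}|Q|^{3/4}+|P|+|Q|\bigr).
\end{equation}
\item For all $a,b,c:\R^3\to[0,\infty)$,
\begin{align}
\sum_{(k,m)\in\cR}a(k)b(m)&\le C\bigl(\|a\|_{\ell^1}\|b\|_{\ell^2}+\|a\|_{\ell^2}\|b\|_{\ell^1}\bigr),\label{eq:bil}\\
\sum_{(k,m)\in\cR}a(k)b(m)c(-k-m)&\le C\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}.\label{eq:tril}
\end{align}
\item For all $u,v\in X$ with $\bar u=\bar v=0$,
\begin{equation}\label{eq:one}
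\|\cQ(u,v)\|_{\dot H^{-1}}\le C\|u\|_2\|v\|_2 .
\end{equation}
No such bound holds in $\dot H^{-\delta}$ with $\delta<1$, even for frequencies in $\mathbb Z^3$.
\end{enumerate}
\end{theorem}

The next two theorems treat almost periodic data with no condition on their size or frequencies.

\begin{theorem}[Global regularity of the resonant system]\label{thm:limit}
Let $\frac12<\alpha\le1$ and $u_0\in X$. The solution of \eqref{eq:limit} belongs to $C([0,\infty);X)$. With $E:=\|u_0-\bar u_0\|_2$, its wave part satisfies
\begin{equation}\label{eq:Hs}
\|W(t)\|_{\dot H^s}^2\le\|W(t_0)\|_{\dot H^s}^2+\Bigl(\frac{C_sE}{\nu}\Bigr)^{\frac{2s}{2\alpha-1}}E^2
\end{equation}
for $s\ge\frac12$ and $0<t_0\le t$. The constant $C_s$ depends only on $s$.
\end{theorem}

\begin{theorem}[Almost periodic flows under fast rotation]\label{thm:ap}
Let $\frac12<\alpha\le1$, $u_0\in X$, and $T>0$. There is $\Omega_0=\Omega_0(u_0,T,\nu,\alpha)$ such that, for $|\Omega|\ge\Omega_0$, system \eqref{eq:NSC} has a unique mild solution $u^\Omega\in C([0,T];X)$. It is smooth for $t>0$, and
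\[
\lim_{|\Omega|\to\infty}\ \sup_{0\le t\le T}\|u^\Omega(t)-e^{\Omega t\mathcal L}U(t)\|_A=0,
\]
where $U$ solves \eqref{eq:limit}.
\end{theorem}

For periodic data we obtain infinite time and the endpoint exponent. The lattice need not be rectangular or aligned with the rotation axis.

\begin{theorem}[Global regularity on every flat torus]\label{thm:per}
Let $\Gamma\subset\R^3$ be a lattice, $\frac12\le\alpha\le1$, $s>\frac52-2\alpha$, and $R>0$. There is $\Omega_0=\Omega_0(\Gamma,\alpha,\nu,s,R)$ with the following property. If $|\Omega|\ge\Omega_0$ and $u_0\in H^s_\Gamma$ satisfies $\|u_0\|_{\dot H^s}\le R$, then \eqref{eq:NSC} has a unique solution
\[
u\in C([0,\infty);H^s_\Gamma)\cap L^2_{\mathrm{loc}}([0,\infty);H^{s+\alpha}_\Gamma),
\]
and this solution is smooth for $t>0$.
\end{theorem}

\begin{remark}
The frequencies generated by an almost periodic datum may accumulate at the origin, so there is no Poincar\'e inequality. For this reason Theorem~\ref{thm:ap}, like the nonresonant result of \cite{Yoneda}, concerns arbitrary finite intervals. We do not claim infinite lifespan at fixed $\Omega$ in that setting, and we do not compute the thresholds $\Omega_0$. By Theorem~\ref{thm:count}(iii), the dissipation and the resonant interaction have the same order at $\alpha=\frac12$. Our method stops at this exponent.
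\end{remark}

\section{Resonance geometry and auxiliary estimates}\label{sec:aux}

We show that $\cR$ contains no large Cartesian product and deduce a cell decomposition. We then prove the weighted energy bounds and the global solvability of \eqref{eq:planar}.

\subsection{Products of resonant frequencies}

With $n=k+m$, clear the denominators of the phases by setting
\begin{equation}\label{eq:F}
F(k,m):=(|k||m||n|)^4\prod_{\pm,\pm}\Bigl(\frac{k_3}{|k|}\pm\frac{m_3}{|m|}\pm\frac{n_3}{|n|}\Bigr).
\end{equation}
The product is a quadratic form in the squares of the three quotients. Hence $F$ is a polynomial of degree at most $8$ in each of $k$ and $m$, and
\[
\cR=\{(k,m)\in K\times K:\ F(k,m)=0,\ k_3+m_3\ne0\}.
\]
A Nash arc is a real-analytic map from an open interval to $\R^3$ whose components are algebraic functions.

\begin{lemma}\label{lem:rigid}
Let $k(s)$ and $m(t)$ be Nash arcs with $(k(s),m(t))\in\cR$ for all $s,t$. Then one of them is constant.
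\end{lemma}

\begin{proof}
Suppose that neither is constant. By analyticity, this remains true on subarcs, and one phase $\Phi_\sigma(k(s),m(t))$ vanishes identically. Put $p(s):=\omega_{\sigma_1}(k(s))$ and $q(t):=-\omega_{\sigma_2}(m(t))$. Then $p$, $q$, and $p-q$ never vanish, and
\begin{gather}
|k_h|^2=(p^{-2}-1)k_3^2,\qquad |m_h|^2=(q^{-2}-1)m_3^2,\label{eq:cone1}\\
|k_h+m_h|^2=\bigl((p-q)^{-2}-1\bigr)(k_3+m_3)^2.\label{eq:cone2}
\end{gather}
These equations are symmetric under $(k,p)\leftrightarrow(m,q)$. We use the following fact and its counterpart for $(m,q)$:
\begin{equation}\label{eq:irr}
\text{if $p$ is nonconstant, then $k$ is not a real rational function of $p$.}
\end{equation}
Otherwise the first identity in \eqref{eq:cone1} would hold between real rational functions. Its right side is negative for large $p$, which is impossible.

\emph{Case 1: $p$ and $q$ are nonconstant.} On subarcs we take $p$ and $q$ as parameters. Then $k(p)$ and $m(q)$ are algebraic functions, and they continue analytically along all complex paths avoiding a finite set. Multiply \eqref{eq:cone2} by $(p-q)^2$. The resulting polynomial identity is preserved when $k$ and $m$ are continued independently. Setting $q=p$, we find $k_3(p)+m_3(p)=0$ for every branch of $k$ and every branch of $m$. Thus $k_3$ and $m_3$ are single-valued, hence rational:
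\[
k_3=g(p),\qquad m_3=-g(q),\qquad 0\ne g\in\R(p).
\]
With $\rho(p):=(p^{-2}-1)g(p)^2$, equations \eqref{eq:cone1}--\eqref{eq:cone2} give
\begin{equation}\label{eq:dot1}
2k_h(p)\cdot m_h(q)=\bigl((p-q)^{-2}-1\bigr)\bigl(g(p)-g(q)\bigr)^2-\rho(p)-\rho(q).
\end{equation}
If two values of $k_h$ on the real arc were linearly independent, \eqref{eq:dot1} would make $m_h$ a real rational function of $q$, contrary to \eqref{eq:irr}. Hence $k_h=r(p)e$ for a fixed $e\in\R^2$. If $e\cdot m_h(q)\ne0$ for some $q$ on the real arc, then $r$ is real rational, again contrary to \eqref{eq:irr}. The right side of \eqref{eq:dot1} therefore vanishes as a rational function. Taking $q=p+1$ gives $\rho(p+1)=-\rho(p)$. A periodic rational function is constant, so $\rho=0$. This contradicts $g\ne0$.

\emph{Case 2: $p$ is constant and $q$ is not.} Take $q$ as the parameter of $m$, and put $\gamma:=p^{-2}-1$ and $\varphi(q):=(p-q)^{-2}-1$. On a subarc we have $\varphi\ne0$, $\varphi\ne\gamma$, and $m_h\ne0$. Equation \eqref{eq:cone2} becomes
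\begin{equation}\label{eq:dot2}
2k_h\cdot m_h=(\varphi-\gamma)k_3^2+2\varphi m_3k_3+\varphi m_3^2-|m_h|^2 .
\end{equation}
If $k_3$ were constant, $k_h$ would lie on both a circle and a line, and $k$ would be constant. We may thus take $k_3$ as the parameter of $k$. If two values of $m_h$ were linearly independent, $k_h$ would be a real polynomial in $k_3$ of degree exactly two. This is incompatible with $|k_h|^2=\gamma k_3^2$. Hence $m_h=r(q)e$ for a fixed $e$. After division by $r$, the left side of \eqref{eq:dot2} does not depend on $q$. The coefficients $(\varphi-\gamma)/r$ and $\varphi m_3/r$ are therefore nonzero constants. It follows that $r$ and $m_3$ are real rational functions of $q$, contrary to \eqref{eq:irr}. The case with $p$ and $q$ exchanged follows by symmetry.

\emph{Case 3: $p$ and $q$ are constant.} Each of $k$, $m$, and $k+m$ stays on a fixed cone $\{|\xi_h|^2=c\,\xi_3^2\}$ with $c\ge0$. A line that meets such a cone in a segment passes through the origin.

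Let $\varphi:=(p-q)^{-2}-1$. If $\varphi>0$, applying $\partial_s\partial_t$ to \eqref{eq:cone2} gives $k_h'\cdot m_h'=\varphi k_3'm_3'$. The spans of the tangent vectors of the two arcs are then orthogonal for a nondegenerate form on $\R^3$, so one of them has dimension one. If $\varphi=0$, then $k_h=-m_h$ is constant. In both situations one arc, say $m$, is a segment of a line $\ell$.

The line $\ell$ passes through the origin, and so does $k(s)+\ell$. Hence $k$, $m$, and $k+m$ are collinear. Their wave frequencies have the same nonzero modulus, and three such numbers cannot add up to zero.
\end{proof}

We use three facts from real algebraic geometry \cite{BCR}. The number of connected components of a real algebraic set is bounded in terms of the ambient dimension and the degree of its equations. Two points of a connected semialgebraic set are joined in it by a semialgebraic path. Such a path is Nash outside a finite set of parameters.

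\begin{lemma}\label{lem:noproduct}
There is an absolute constant $N_0$ such that $P\times Q\subset\cR$ implies $\min(|P|,|Q|)\le N_0$.
\end{lemma}

\begin{proof}
Define
\[
V:=\{k\in K:F(k,m)=0\ \ \forall m\in Q\},\qquad
V':=\{m\in K:F(k,m)=0\ \ \forall k\in V\}.
\]
Then $P\subset V$, $Q\subset V'$, and $F=0$ on $V\times V'$. Each set is cut out of $K$ by polynomials of degree at most $8$. Adding the reciprocal of the third coordinate as a variable makes it algebraic in $\R^4$. Each therefore has at most $N_0$ components, with $N_0$ absolute.

If $|P|,|Q|>N_0$, a semialgebraic path in $V$ joins two distinct points of $P$, and the same holds for $V'$ and $Q$. The starting points $k^0,m^0$ satisfy $k^0_3+m^0_3\ne0$. The paths contain nonconstant Nash arcs in arbitrarily small neighborhoods of these points. The product of two such arcs lies in $\cR$, which contradicts Lemma~\ref{lem:rigid}.
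\end{proof}

\subsection{Cell decomposition}

We use polynomial partitioning in the following form \cite[Theorem~4.1]{GuthKatz}. For a finite $P\subset\R^3$ and an integer $D\ge1$, there is a nonzero polynomial $g$ of degree at most $D$ such that $\{g\ne0\}$ has $O(D^3)$ connected components, called cells, each containing $O(|P|/D^3)$ points of $P$. Moreover, the zero set of a nonzero polynomial of bounded degree meets $O(D^2)$ cells \cite[Theorem~A.2]{SolymosiTao}.

Given Lemma~\ref{lem:noproduct}, the bound \eqref{eq:count} belongs to the Zarankiewicz problem for semialgebraic graphs. Bounds of this type were proved with an arbitrarily small loss in the exponent in \cite{FPSSZ}, and the loss was removed in \cite{TidorYu}. Since the exact exponent matters here, we include a short proof. It uses a perturbation to general position, as in the range-searching argument of \cite{AMS}.

\begin{lemma}\label{lem:cells}
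There is an absolute constant $C_1$ with the following property. For finite $P,Q\subset K$ and an integer $D\ge1$, there are a partition $P=P_0\cup\dots\cup P_J$ and subsets $Q_1,\dots,Q_J\subset Q$ such that
\[
J+|P_0|\le C_1D^3,\qquad \max_{j\ge1}|P_j|\le C_1\frac{|P|}{D^3},\qquad \sum_{j\ge1}|Q_j|\le C_1D^2|Q|,
\]
and
\begin{equation}\label{eq:cells}
I(P,Q)\le I(P_0,Q)+\sum_{j\ge1}I(P_j,Q_j)+N_0|P|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $P$ and $Q$ are nonempty. Choose $\eta>0$ below all nonzero values of $F^2$ and $(k_3+m_3)^2$ on $P\times Q$. For $m\in Q$, set
\begin{align*}
O_m&:=\{\xi:\ F(\xi,m)^2<\eta<(\xi_3+m_3)^2\},\\
Z_m&:=\{\xi:\ (F(\xi,m)^2-\eta)((\xi_3+m_3)^2-\eta)=0\}.
\end{align*}
For $k\in P$, we have $(k,m)\in\cR$ exactly when $k\in O_m$. The set $Z_m$ contains $\partial O_m$ and misses $P$. In particular, it is the zero set of a nonzero polynomial of degree at most $18$.

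Move each $k\in P$ to a nearby point $\tilde k$ without changing membership in any $O_m$. We can do so with all coordinates of all the $\tilde k$ algebraically independent over $\mathbb Q$. The monomials of degree at most $D$, evaluated at any $\binom{D+3}{3}$ of the new points, then form an invertible matrix. Thus a nonzero polynomial of degree at most $D$ vanishes at fewer than $\binom{D+3}{3}$ of them.

Apply polynomial partitioning to the new points. Let $P_0$ consist of those $k$ for which $\tilde k$ lies on $\{g=0\}$ or in a cell with at most $N_0$ points. Then $|P_0|=O(D^3)$. Number the remaining cells. Let $P_j$ correspond to the points in the $j$th cell, and let $Q_j$ consist of those $m$ for which $Z_m$ meets it. The three size bounds follow from the results quoted above.

If $m\notin Q_j$, the $j$th cell lies either inside or outside $O_m$, because it is connected. Hence $m$ is resonant with all points of $P_j$ or with none. Since $|P_j|>N_0$, Lemma~\ref{lem:noproduct} allows the first alternative for at most $N_0$ values of $m$. This proves \eqref{eq:cells}.
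\end{proof}

\subsection{Weighted energy and the planar flow}

The next lemma moves the derivative in the nonlinearity to the lowest frequency. It also shows that the planar flow does not change the Sobolev norms of the waves, a cancellation that goes back to \cite{BMN97}.

\begin{lemma}\label{lem:energy}
Let $s\ge\frac12$, let $U\in X$ satisfy $\|U\|_{\dot H^{s+1/2}}<\infty$, and put $W=U-\bar U$. Then $\langle\cQ(U,U),W\rangle=\langle\cQ(U,U),U\rangle=0$, and
\begin{equation}\label{eq:comm}
|\langle\cQ(U,U),\Lambda^{2s}W\rangle|
\le C_s\sum_{\substack{k+m+n=0,\ (k,m)\in\cR\\|k|\le|m|\le|n|}}
|k||m|^s|n|^s\,|\widehat W(k)||\widehat W(m)||\widehat W(n)|.
\end{equation}
Both $\langle\cQ(U,U),\Lambda^{2s}U\rangle$ and $\langle\cN(U,U),\Lambda^{2s}U\rangle$ obey the same bound, with $U$ in place of $W$ and without the restriction to $\cR$.
\end{lemma}

\begin{proof}
For $k+m+n=0$ and $\sigma\in\{\pm1\}^3$, let
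\[
d:=\det\bigl(\widehat U_{\sigma_1}(k),\widehat U_{\sigma_2}(m),\widehat U_{\sigma_3}(n)\bigr),
\qquad c_n:=(\sigma_2|m|-\sigma_1|k|)\,d,
\]
and define $c_k,c_m$ by cyclic permutation. Then $c_k+c_m+c_n=0$. By \eqref{eq:lamb},
\[
|c_\xi|\le2|\xi|\,|\widehat U(k)||\widehat U(m)||\widehat U(n)|,\qquad \xi\in\{k,m,n\}.
\]
Let $\phi$ be a real even multiplier with $|\phi(\xi)|\le1+|\xi|^{2s}$. Cyclic symmetrization of \eqref{eq:Ntau} gives
\begin{equation}\label{eq:sym}
\langle\cQ(U,U),\phi(-i\nabla)U\rangle=\frac16\sum\bigl[c_k\phi(k)+c_m\phi(m)+c_n\phi(n)\bigr].
\end{equation}
The sum runs over signed triples with $\omega_{\sigma_1}(k)+\omega_{\sigma_2}(m)+\omega_{\sigma_3}(n)=0$. It converges absolutely by Young's inequality. For $\cN$ the same formula holds with all triples. The bracket vanishes when $\phi=1$.

Now let $\phi(\xi)=|\xi|^{2r}\mathbf 1_K(\xi)$ with $r\in\{0,s\}$. If all three vertical frequencies vanish, so does the bracket. If only one vanishes, say $n_3$, then $\sigma_1|k|=\sigma_2|m|$. In that case $c_n=0$, $c_k=-c_m$, and $\phi(k)=\phi(m)$, so the bracket is again zero. Only strict resonances remain, and they contribute nothing when $r=0$.

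For the weight $|\xi|^{2s}$, order the triple so that $|k|\le|m|\le|n|$. Then $|n|\le2|m|$ and $|n|-|m|\le|k|$. The bracket equals
\[
c_k(|k|^{2s}-|n|^{2s})+c_m(|m|^{2s}-|n|^{2s}).
\]
Its modulus is at most $(2+4s)|k||n|^{2s}|\widehat U(k)||\widehat U(m)||\widehat U(n)|$. This proves all the stated bounds.
\end{proof}

It remains to solve \eqref{eq:planar} in $X$. For $\alpha=1$, the planar problem is treated in \cite{GMS,Yoneda}. The proof below covers the full range of $\alpha$. Its first step follows \cite{SawadaTaniuchi}, and its second step is modeled on the Wiener--L\'evy theorem.

\begin{proposition}\label{prop:planar}
Let $\frac12<\alpha\le1$, and let $f\in X$ satisfy $f=\bar f$. The solution of \eqref{eq:planar} with datum $f$ is global in $X$.
\end{proposition}

\begin{proof}
Suppose that the maximal time $T$ is finite. We show that $\|\bar U\|_A$ stays bounded. The operator $S(t)$ is convolution with a probability density. The dyadic piece of $S(t)\mathbb P\nabla\cdot$ at frequency $2^j$ has a kernel with $L^1$ norm $O(2^j(1+t2^{2\alpha j})^{-1})$. If $\chi_\lambda$ is a smooth cutoff to frequencies of size at most $2\lambda$, equal to one up to size $\lambda$, summation in $j$ gives
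\begin{equation}\label{eq:kernels}
\|S(t)\mathbb P\nabla\cdot\|_{L^\infty\to L^\infty}\le Ct^{-\frac1{2\alpha}},
\qquad
\|\chi_\lambda S(t)\mathbb P\nabla\cdot\|_{L^\infty\to L^\infty}\le C\lambda .
\end{equation}

\emph{Step 1: a uniform bound.} Fix $t_0\in(0,T)$. Both $\bar U_3$ and $\zeta:=\partial_1\bar U_2-\partial_2\bar U_1$ solve
\[
\partial_t\theta+\bar U_h\cdot\nabla_h\theta+\nu\Lambda^{2\alpha}\theta=0 .
\]
For every integer $j\ge1$, the spatial mean of $\theta^{2j}$ is nonincreasing. Indeed, transport preserves it, and $S(t)$ does not increase it, by Jensen's inequality. Since $\theta$ is almost periodic, letting $j\to\infty$ shows that $\|\theta\|_{L^\infty}$ is nonincreasing on $[t_0,T)$.

Put $y(t):=\|\bar U_h(t)\|_{L^\infty}$. We estimate $\chi_\lambda\bar U_h$ by Duhamel's formula and \eqref{eq:kernels}, and the remainder by the Biot--Savart law. For every $\lambda>0$,
\[
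y(t)\le Cy(t_0)+C\lambda\int_{t_0}^ty^2\,\mathrm d\tau+C\lambda^{-1}\|\zeta(t_0)\|_{L^\infty}.
\]
Optimizing in $\lambda$ and squaring gives
\[
y(t)^2\le Cy(t_0)^2+C\|\zeta(t_0)\|_{L^\infty}\int_{t_0}^ty^2\,\mathrm d\tau .
\]
By Gronwall's lemma, $\bar U$ is bounded on $[0,T)\times\R^3$.

\emph{Step 2: summability.} Let $Y$ be the uniform closure of the $\mathbb C^3$-valued trigonometric polynomials with real frequencies. By \eqref{eq:kernels}, the equation
\[
u(t)=S(t)g-\int_0^tS(t-\tau)\mathbb P\nabla\cdot(u\otimes u)\,\mathrm d\tau
\]
is uniquely solvable in $Y$ for a time depending only on $\|g\|_{L^\infty}$. Step~1 therefore extends $\bar U$ to an element of $C([0,T];Y)$.

Write $\mathcal S(g)$ for the solution on $[0,T]$, when it exists. The linearization at $\bar U$ is a Volterra equation with an integrable singularity, so it is invertible on $C([0,T];Y)$. By the implicit function theorem, there are $r,B>0$ such that $\mathcal S$ is holomorphic and bounded by $B$ on the ball of radius $3r$ about $f$. Since $\mathcal S$ commutes with translations, the same holds about every translate of $f$.

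Write $f=p+h$, where $p$ is a trigonometric polynomial and $\|h\|_A\le r/(2e)$. Let $b_1,\dots,b_d$ be a $\mathbb Z$-basis of the group generated by the frequencies of $p$, and put $Gx:=(b_1\cdot x,\dots,b_d\cdot x)$. Then $p(x)=\tilde p(Gx)$ for a trigonometric polynomial $\tilde p$ on $(\R/2\pi\mathbb Z)^d$. For $z\in\mathbb C^d$, set $p_z(x):=\tilde p(Gx+z)$.

By Kronecker's theorem, $p_z$ is a uniform limit of translates of $p$ when $z$ is real. Hence there is $\delta>0$ such that $p_z$ lies within $2r$ of a translate of $f$ whenever $|\operatorname{Im}z|<\delta$. Let $\mathcal S_j(p_z)$ be the symmetric $j$-linear Taylor coefficient of $\mathcal S$ at $p_z$. By Cauchy's estimate and polarization, its norm is at most $B(e/r)^j$.

Fix $t\in[0,T]$ and single modes $h_l=a_le^{i\xi_l\cdot x}$, $1\le l\le j$. The function
\[
\psi(z):=\mathcal S_j(p_z)[h_1,\dots,h_j](t,0)
\]
is periodic and holomorphic on $|\operatorname{Im}z|<\delta$, and it is bounded there by $B(e/r)^j\prod_l|a_l|$. Its Fourier coefficients decay exponentially, so their sum is at most $C(d,\delta)$ times this bound. Translation invariance gives
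\[
\mathcal S_j(p)[h_1,\dots,h_j](t,x)=e^{i(\xi_1+\dots+\xi_j)\cdot x}\,\psi(Gx).
\]
Expanding $h$ in modes, we obtain
\[
\|\mathcal S_j(p)[h,\dots,h](t)\|_A\le C(d,\delta)B(e/r)^j\|h\|_A^j\le C(d,\delta)B\,2^{-j}.
\]
The Taylor series sums to $\mathcal S(f)=\bar U$. Thus $\|\bar U(t)\|_A\le2C(d,\delta)B$ on $[0,T)$, contrary to Proposition~\ref{prop:local}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We take the four theorems in order. The first is combinatorial, and the other three combine it with Lemma~\ref{lem:energy}.

\subsection{Resonant sums}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $M=|P|$ and $N=|Q|$. We first prove the weaker bounds
\begin{equation}\label{eq:weak}
I(P,Q)\le C(M^{2/3}N+M)
\quad\text{and}\quad
I(P,Q)\le C(MN^{2/3}+N).
\end{equation}
The first is trivial for $M<2C_1$. Otherwise apply Lemma~\ref{lem:cells} with $D=\lfloor(M/(2C_1))^{1/3}\rfloor$. Then $|P_0|\le M/2$ and $|P_j|\le C$ for $j\ge1$. Since $I(P_j,Q_j)\le C|Q_j|$, we obtain
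\[
I(P,Q)\le I(P_0,Q)+C(M^{2/3}N+M).
\]
Iteration on $P_0$ produces a geometric series and proves the first bound. The second follows because $\cR$ is symmetric.

For \eqref{eq:count} we may assume $1\le N\le M$. If $M>N^3$, the first bound in \eqref{eq:weak} gives $I\le CM$. If $M\le N^3$, take $D=\lceil M^{3/8}N^{-1/8}\rceil$, so that $D^3\le8M$. In \eqref{eq:cells}, apply the first bound of \eqref{eq:weak} to $P_0$ and the second to the other terms. H\"older's inequality gives $\sum_j|Q_j|^{2/3}\le CD(D^2N)^{2/3}$. Therefore
\[
I(P,Q)\le C\bigl(D^2N+M(N/D)^{2/3}+M\bigr)\le C\bigl(M^{3/4}N^{3/4}+M\bigr).
\]
This proves (i).

For (ii), monotone convergence reduces us to functions with finite support in $K$. Let $n_a(\lambda):=|\{a>\lambda\}|$. Then $n_a(\lambda)\le\min(\|a\|_{\ell^1}/\lambda,\|a\|_{\ell^2}^2/\lambda^2)$, and so
\[
\int_0^\infty n_a(\lambda)^{3/4}\,\mathrm d\lambda\le6\|a\|_{\ell^1}^{1/2}\|a\|_{\ell^2}^{1/2}.
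\]
The left side of \eqref{eq:bil} is the integral of $I(\{a>\lambda\},\{b>\mu\})$ over $0<\lambda<\|a\|_{\ell^\infty}$ and $0<\mu<\|b\|_{\ell^\infty}$. By (i), it is at most
\[
C\bigl(\|a\|_{\ell^1}\|b\|_{\ell^2}\,\|a\|_{\ell^2}\|b\|_{\ell^1}\bigr)^{1/2}
+C\|a\|_{\ell^1}\|b\|_{\ell^\infty}+C\|a\|_{\ell^\infty}\|b\|_{\ell^1}.
\]
This implies \eqref{eq:bil}.

To prove \eqref{eq:tril}, list the support of $a$ in order of decreasing values. Let the $i$th block consist of the points with ranks in $[2^i,2^{i+1})$, $i\ge0$, and let $a_i$ be $2^{i/2}$ times the maximum of $a$ on this block. Then $\sum_ia_i^2\le2\|a\|_{\ell^2}^2$. Define $b_j$ and $c_l$ in the same way.

By the permutation symmetry of resonant triples, it suffices to treat blocks with $i\ge j\ge l$. A triple is determined by its last two members. By (i), three such blocks contain at most $C(2^{3(j+l)/4}+2^j)$ resonant triples. Their total contribution is at most
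\[
C\sum_{i\ge j\ge l\ge0}a_ib_jc_l\Bigl(2^{-\frac{i-j}4-\frac{i-l}4}+2^{-\frac{i-j}2-\frac l2}\Bigr)
\le C\|c\|_{\ell^2}\sum_{i\ge j}2^{-\frac{i-j}4}a_ib_j .
\]
Young's inequality completes the proof of (ii).

Estimate \eqref{eq:one} follows from \eqref{eq:size}, \eqref{eq:tril}, and duality. For sharpness we use the integer multiples of a triad from \cite{SmithWaleffe}:
\[
k=L(4,0,8),\qquad m=L(6,0,-3),\qquad n=k+m=L(10,0,5).
\]
Their wave frequencies in the $+$ branch are $2/\sqrt5$, $-1/\sqrt5$, and $1/\sqrt5$, so $\Phi_{+++}=0$. For $\xi_2=0$, this branch is spanned by $h(\xi):=e_2+i|\xi|^{-1}\xi\times e_2$. The modulus of $\det(h(k),h(m),h(-n))$ is the sum of the sines of the angles of a $3$--$4$--$5$ triangle, which is $\frac{12}5$. Take
\[
u=\operatorname{Re}\bigl(h(k)e^{ik\cdot x}\bigr),\qquad v=\operatorname{Re}\bigl(h(m)e^{im\cdot x}\bigr).
\]
These fields have $\|u\|_2=\|v\|_2=1$. Only the pair $(k,m)$ contributes at $n$, and $|m|-|k|=-\sqrt5L$. By \eqref{eq:Ntau}, $\|\cQ(u,v)\|_{\dot H^{-\delta}}\ge cL^{1-\delta}$, which is unbounded for $\delta<1$.
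\end{proof}

In \eqref{eq:comm} we have $|k|\le|k|^{1-\beta_1-\beta_2}|m|^{\beta_1}|n|^{\beta_2}$ for all $\beta_1,\beta_2\ge0$. By \eqref{eq:tril} and Lemma~\ref{lem:energy}, regular solutions of \eqref{eq:limit} therefore satisfy
\begin{equation}\label{eq:Wenergy}
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|_2^2+\nu\|W\|_{\dot H^\alpha}^2=0
\end{equation}
and, for $s\ge\frac12$,
\begin{equation}\label{eq:WHs}
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|_{\dot H^s}^2+\nu\|W\|_{\dot H^{s+\alpha}}^2
\le C_s\|W\|_{\dot H^{1-\beta_1-\beta_2}}\|W\|_{\dot H^{s+\beta_1}}\|W\|_{\dot H^{s+\beta_2}} .
\end{equation}
The constant does not depend on the set of frequencies.

\subsection{Almost periodic flows}

We bound the mean-square norms first. They then enter the estimate in $X$ as coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $U$ be the maximal solution, and fix $t_0\in(0,T_*)$. By \eqref{eq:Wenergy},
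\[
\|W(t)\|_2\le E
\quad\text{and}\quad
2\nu\int_{t_0}^{T_*}\|W\|_{\dot H^\alpha}^2\,\mathrm dt\le E^2 .
\]
Take $\beta_1=\beta_2=\frac12$ in \eqref{eq:WHs}, and define $\kappa$ by $\nu\kappa^{2\alpha-1}=C_sE$. Then
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|_{\dot H^s}^2
\le\nu\sum_k\bigl(\kappa^{2\alpha-1}-|k|^{2\alpha-1}\bigr)|k|^{2s+1}|\widehat W(k)|^2
\le\nu\kappa^{2s}\|W\|_{\dot H^\alpha}^2 .
\]
In the last step we dropped the terms with $|k|>\kappa$ and used $2s+1\ge2\alpha$. Integration gives \eqref{eq:Hs} on $[t_0,T_*)$.

Suppose that $T_*<\infty$. By \eqref{eq:size} and \eqref{eq:bil},
\[
\|\cQ(W,W)\|_A\le C\sum_{(k,m)\in\cR}|\widehat W(k)|\,|m||\widehat W(m)|
\le C\bigl(\|W\|_A\|W\|_{\dot H^1}+\|W\|_2\|W\|_{\dot A^1}\bigr).
\]
Summing the moduli of the Fourier coefficients in \eqref{eq:wave}, we find, for almost every $t$,
\[
\frac{\mathrm d}{\mathrm dt}\|W\|_A+\nu\|W\|_{\dot A^{2\alpha}}
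\le C\bigl(\|\bar U\|_{X^1}+\|W\|_{\dot H^1}+E\bigr)\bigl(\|W\|_A+\|W\|_{\dot A^1}\bigr).
\]
The first factor on the right is bounded on $[t_0,T_*)$ by \eqref{eq:Hs} and Propositions~\ref{prop:local} and~\ref{prop:planar}. Since $2\alpha>1$, we have $\|W\|_{\dot A^1}\le\varepsilon\|W\|_{\dot A^{2\alpha}}+C_\varepsilon\|W\|_A$ for every $\varepsilon>0$. Gronwall's lemma now bounds $\|W\|_A$, and hence $\|U\|_A$, up to $T_*$. This contradicts the continuation criterion.
\end{proof}

The averaging step uses approximation by finite Fourier sums, as in \cite{Schochet} and \cite[Theorem~2.4(ii)]{LuoDu}. It needs no lower bound on the nonzero phases.

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
For $V\in C([0,T];X)$, set
\[
\mathcal E_\Omega[V](t):=\int_0^tS(t-\tau)(\cN_{\Omega\tau}-\cQ)(V(\tau),V(\tau))\,\mathrm d\tau .
\]
By \eqref{eq:heat}, this quadratic map is Lipschitz on bounded subsets of $C([0,T];X)$, uniformly in $\Omega$. Suppose that $V$ has finitely many frequencies and $C^1$ coefficients. Then only finitely many nonzero phases occur, and integration by parts in $\tau$ gives $\mathcal E_\Omega[V]=O(|\Omega|^{-1})$. Such $V$ are dense in $C([0,T];X)$. For the global solution $U$ of Theorem~\ref{thm:limit}, it follows that
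\[
\varepsilon_\Omega:=\sup_{t\le T}\|\mathcal E_\Omega[U](t)\|_A\longrightarrow0
\qquad\text{as }|\Omega|\to\infty .
\]

Let $v$ solve \eqref{eq:profile} with datum $u_0$, and put $z:=v-U$. Then
\[
z(t)=\mathcal E_\Omega[U](t)+\int_0^tS(t-\tau)\cN_{\Omega\tau}(z,2U+z)\,\mathrm d\tau .
\]
As long as $t\le T$ and $\|z\|_A\le1$, estimate \eqref{eq:heat} gives
\[
\|z(t)\|_A\le\varepsilon_\Omega+C\int_0^t(t-\tau)^{-\frac1{2\alpha}}\|z(\tau)\|_A\,\mathrm d\tau,
\]
with $C$ independent of $\Omega$. Choose $\lambda$ so that $C\int_0^\infty\tau^{-1/(2\alpha)}e^{-\lambda\tau}\,\mathrm d\tau\le\frac12$. Taking the supremum with the weight $e^{-\lambda t}$ yields $\|z(t)\|_A\le2e^{\lambda T}\varepsilon_\Omega$. For large $|\Omega|$ this is less than $\frac12$. Continuity and Proposition~\ref{prop:local} extend $v$ to $[0,T]$ with the same bound. The theorem follows with $u^\Omega=e^{\Omega t\mathcal L}v$.
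\end{proof}

\subsection{Periodic flows}

On a torus the Sobolev norms control the local theory, so \eqref{eq:WHs} suffices and the endpoint is accessible. Constants in this subsection may depend on $\Gamma,\alpha,\nu,s,R$, but not on $\Omega$ or the particular datum.

\begin{proof}[Proof of Theorem~\ref{thm:per}]
\emph{Step 1: local theory.} Choose $\beta\in[0,\alpha)$ with $s>\frac52-2\beta$. Lemma~\ref{lem:energy}, Young's inequality, and Cauchy--Schwarz on $\Gamma$ give
\begin{equation}\label{eq:young}
|\langle\cN(u,u),\Lambda^{2s}u\rangle|
\le C\|u\|_{\dot A^{1-2\beta}}\|u\|_{\dot H^{s+\beta}}^2
\le C\|u\|_{\dot H^s}\|u\|_{\dot H^{s+\beta}}^2 ,
\end{equation}
and the same bounds hold for $\cQ$. The Coriolis term does not contribute to Sobolev energy identities. By interpolation,
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_{\dot H^s}^2+\nu\|u\|_{\dot H^{s+\alpha}}^2\le C\|u\|_{\dot H^s}^{2+\frac{\alpha}{\alpha-\beta}} .
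\]
The Galerkin method then gives a local solution in $C_tH^s_\Gamma\cap L^2_tH^{s+\alpha}_\Gamma$, with lifespan and norms controlled by $R$. Uniqueness follows from the $L^2$ estimate for a difference $z$, since
\[
|\langle z\cdot\nabla u,z\rangle|\le C\|u\|_{\dot H^{s+\alpha}}\|z\|_2\|z\|_{\dot H^\alpha}.
\]

The first inequality in \eqref{eq:young}, with $\beta=0$, shows that higher regularity persists while $\|u\|_{\dot H^3}$ is bounded. The $L^2_t$ bound supplies arbitrarily small times at which $\alpha$ more derivatives are finite. It also supplies a time at which they are bounded in terms of $R$. Iterating, we see that $u$ is smooth for $t>0$ and that $\|u\|_{\dot H^5}\le C$ at some time. The equation is autonomous, so we may assume $\|u_0\|_{\dot H^5}\le C$.

Finally, \eqref{eq:young} with $s=3$ and $\beta=0$, together with Poincar\'e's inequality, gives $\varepsilon_0>0$ such that a solution is global once $\|u(t)\|_{\dot H^3}\le2\varepsilon_0$ at some time.

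\emph{Step 2: the resonant solution.} The same construction solves \eqref{eq:limit} locally in $H^5_\Gamma$. If $\alpha>\frac12$, the proof of \eqref{eq:Hs} bounds $\|W\|_{\dot H^5}$ uniformly in time. If $\alpha=\frac12$, take $\beta_1=0$ and $\beta_2=\frac12$ in \eqref{eq:WHs}. After absorbing the last factor, we have
\[
\frac{\mathrm d}{\mathrm dt}\|W\|_{\dot H^5}^2\le\frac C\nu\|W\|_{\dot H^{1/2}}^2\|W\|_{\dot H^5}^2 .
\]
By \eqref{eq:Wenergy}, $\|W(t)\|_{\dot H^5}\le\|W(0)\|_{\dot H^5}\exp(C\|W(0)\|_2^2/\nu^2)$.

The frequencies of $\bar U$ lie in a planar lattice, so $\bar U_h$ is a two-dimensional periodic flow. Its vorticity is bounded by the maximum principle. The commutator estimate and the logarithmic inequality of \cite{BKM} give, for $y:=\|\bar U_h\|_{\dot H^5}$,
\[
\frac{\mathrm d}{\mathrm dt}y^2+2\nu\|\bar U_h\|_{\dot H^{5+\alpha}}^2\le C\|\nabla\bar U_h\|_{L^\infty}y^2\le Cy^2\log(e+y).
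\]
By interpolation with the energy, the dissipation is at least $cy^{2+2\alpha/5}$. Hence $y$ is bounded uniformly in time. The transported component $\bar U_3$ satisfies the same inequality with right side $Cy\|\bar U_3\|_{\dot H^5}^2$, so it is bounded too.

Thus $U$ is global and $\sup_t\|U(t)\|_{\dot H^5}\le C$. Since $\|U(t)\|_2\le Ce^{-ct}$, interpolation provides a time $T$, independent of the datum, with $\|U(T)\|_{\dot H^3}\le\varepsilon_0$.

\emph{Step 3: comparison on $[0,T]$.} Let $\mathcal P_L$ be the projection onto $|k|\le L$, and set
\[
U^L:=\mathcal P_LU,\qquad
V(t):=U^L(t)+\frac1\Omega\int_0^{\Omega t}(\cN_\tau-\cQ)\bigl(U^L(t),U^L(t)\bigr)\,\mathrm d\tau .
\]
Only finitely many nonzero phases occur in the integral. Hence $V-U^L$ is $O(C_L|\Omega|^{-1})$ in $\dot H^5$, and
\[
\partial_tV+\nu\Lambda^{2\alpha}V-\cN_{\Omega t}(V,V)
=\mathcal P_L\cQ(U,U)-\cQ(U^L,U^L)+O(C_L|\Omega|^{-1})
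\]
in $\dot H^3$. By \eqref{eq:size}, $\cQ$ is bounded from $H^{r+1}_\Gamma\times H^{r+1}_\Gamma$ to $H^r_\Gamma$ for $r=3,4$. The difference on the right is therefore $O(L^{-1})$ in $\dot H^3$.

Let $v$ be the profile of $u$, and put $z:=v-V$. Then $\|z(0)\|_{\dot H^3}\le CL^{-2}$. Applying the usual commutator estimate to $e^{\Omega t\mathcal L}z$ and $e^{\Omega t\mathcal L}V$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_{\dot H^3}
\le C\bigl(\|V\|_{\dot H^4}+\|z\|_{\dot H^3}\bigr)\|z\|_{\dot H^3}+\frac CL+\frac{C_L}{|\Omega|}.
\]
Here $\|V\|_{\dot H^4}\le C+C_L|\Omega|^{-1}$. Choose first $L$ and then $\Omega_0$ large. For $|\Omega|\ge\Omega_0$, Gronwall's lemma and continuity show that $u$ exists on $[0,T]$ and that $\|v-U\|_{\dot H^3}\le\varepsilon_0$ there. Hence $\|u(T)\|_{\dot H^3}\le2\varepsilon_0$, and $u$ is global by Step~1.
\end{proof}

\section{A consequence for the inviscid problem}\label{sec:inviscid}

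Estimate \eqref{eq:WHs} also holds without dissipation. It bounds the lifespan of a rapidly rotating ideal flow from below by the mean enstrophy of its waves alone.

\begin{corollary}\label{cor:euler}
There is an absolute constant $c>0$ with the following property. Let $\Gamma$ be any lattice, let $u_0\in\bigcap_sH^s_\Gamma$, and let $T_\Omega$ be the lifespan of the smooth solution of \eqref{eq:NSC} with $\nu=0$. Then
\[
\liminf_{|\Omega|\to\infty}T_\Omega\ge\frac{c}{\|u_0-\bar u_0\|_{\dot H^1}} .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:young} with $\beta=0$, both \eqref{eq:NSC} and \eqref{eq:limit} have local smooth solutions when $\nu=0$. These continue while their $\dot H^3$ norms are bounded. The field $\bar U$ consists of a periodic two-dimensional Euler flow and a transported scalar, so it is smooth for all time. Taking $\beta_1=\beta_2=0$ in \eqref{eq:WHs}, we get
\[
\frac{\mathrm d}{\mathrm dt}\|W\|_{\dot H^s}\le C_s\|W\|_{\dot H^1}\|W\|_{\dot H^s}.
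\]
Let $c$ be the reciprocal of the constant for $s=1$. The case $s=1$ bounds $\|W\|_{\dot H^1}$ on $[0,T]$ for every $T<c/\|W(0)\|_{\dot H^1}$. The higher norms are then bounded by Gronwall's lemma. Step~3 in the proof of Theorem~\ref{thm:per} does not use $\nu>0$. It shows that $T_\Omega>T$ for all sufficiently large $|\Omega|$.
\end{proof}

\end{document}
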